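# Spectral geometry and one-loop action of compact noncommutative branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The matrix Laplacian of an embedded noncommutative brane is expected to reproduce the Laplacian of an effective metric, up to the scale of noncommutativity. We prove this for every closed symplectic brane, and show that the agreement extends much further. For $N\times N$ matrices the semi-classical regime contains $O(N)$ modes, but the lowest $o(N^2)$ eigenvalues are all asymptotic to the classical ones. This range is optimal, and there are no spurious modes. As a consequence, the spectrum of any Riemannian metric on a closed symplectic 4-manifold can be realized with eight matrices, without a self-duality condition. In a second part, the large $N$ behavior of the IR-regulated one-loop action of the IKKT model is determined on all these branes. In four dimensions it is a local geometric functional times $\log N$, plus a convergent remainder whose limit is identified.

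## 1. Introduction

If space-time is to emerge from a model of matrices, then the fluctuations of those matrices must behave like fields on a manifold. Every classical mode should be present, and no additional light modes should appear. The second requirement matters especially at the quantum level, where all modes propagate in the loops.

In Yang-Mills matrix models such as the IKKT model [2], the fluctuations around hermitian $N\times N$ matrices $X^a$, $a=1,\dots,D$, are governed by
$$\Box=[X^a,[X^a,\,\cdot\,]] .\tag{1.1}$$
Steinacker's notes [1] consider backgrounds which quantize an embedding $x^a:\mathcal M\hookrightarrow\mathbb R^D$ of a symplectic manifold. Their central result is the semi-classical relation $\Box\sim-e^\sigma\Delta_G$, where $G$ is an effective metric. On this basis it is argued that the two spectra agree below a cutoff, that generic 4-dimensional geometries can be realized, and that the one-loop action is well-behaved on 4-dimensional branes. A recent account of the program is [3].

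The semi-classical relation describes how $\Box$ acts on the quantization of a fixed function. Relations of this type are established in [4, 5, 6], and they identify those eigenmatrices which have a classical limit. They do not control the other eigenmatrices. Convergence of the $j$-th eigenvalue, for fixed $j$, is known for different quantized Laplacians on Kähler manifolds, such as the one defined by the Berezin transform [7, 8, 9]. For (1.1) we know of such a result only in examples which can be diagonalized explicitly. The higher modes are usually described by bi-local string states [10, 11, 12], in an approximation without error bounds. The one-loop action has been evaluated in that approximation [11, 12], and estimated as $O(\log N)$ on 4-dimensional homogeneous spaces [13, 14].

The aim of this paper is to control all these regimes at once, on an arbitrary closed brane. We obtain the following results.

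- The heat trace has its classical leading behavior far beyond the scale of noncommutativity (Theorem 1).
- Each eigenvalue converges with a rate and with the correct multiplicity. The relative error tends to zero uniformly over the lowest $o(N^2)$ eigenvalues (Theorem 2).
- Every metric on a closed symplectic manifold of dimension $d$ is realized globally in this spectral sense, with $D=2d$ (Theorem 3).
- The one-loop action of the IKKT model is obtained up to $o(1)$ for $d=2,4$, and to leading order for $d=6,8$ (Theorem 4).

The main tool is an equipartition identity. It transports the density of states from the top of the spectrum, where it is easy to compute, down through all scales. No symmetry, complex structure or coherent states are needed.

## 2. Embedded noncommutative spaces

**Quantization maps.** Let $(\mathcal M,\omega)$ be a closed connected symplectic manifold of dimension $d=2n$, and set $\Omega=\omega^n/n!$. Let $\hbar$ run through a sequence in $(0,1]$ tending to zero. By a *quantization* we mean linear maps
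$$\mathcal I:\ C^\infty(\mathcal M)\to\mathcal A={\rm Mat}(N,\mathbb C),\qquad N=N(\hbar),$$
with $\mathcal I(1)=1$ and $\mathcal I(\bar f)=\mathcal I(f)^\dagger$, such that
$$\|\mathcal I(f)\|_{\rm op}\le C|f|_m,\tag{Q1}$$
$$\Big\|\mathcal I(f)\mathcal I(f')-\sum_{j<r}\hbar^j\,\mathcal I(B_j(f,f'))\Big\|_{\rm op}\le C\hbar^r|f|_m|f'|_m\quad\text{for every }r,\tag{Q2}$$
$$\Big|(2\pi\hbar)^n\,{\rm tr}\,\mathcal I(f)-\int f\,\Omega\Big|\le C\hbar|f|_m .\tag{Q3}$$
Here $|\cdot|_m$ is a $C^m$ norm, and $C,m$ may depend on $r$. The $B_j$ are bidifferential operators with $B_0(f,f')=ff'$ and $B_1(f,f')-B_1(f',f)=i\{f,f'\}$.

Such maps exist whenever $[\omega]/2\pi$ is integral: the Berezin-Toeplitz quantization with $\hbar=1/k$ satisfies (Q1)–(Q3), by Theorems 1.1, 1.4 and 1.6 of [15]. We use nothing else about it. Note that $N$ is of order $\hbar^{-n}$.

We equip $\mathcal A$ with the inner product $\langle\phi,\psi\rangle=(2\pi\hbar)^n{\rm tr}\,\phi^\dagger\psi$, and write ${\rm Tr}$ for the trace of operators acting on $\mathcal A$. Repeated indices are summed. Constants never depend on $\hbar$ or on the heat kernel times below.

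**Effective geometry.** Fix a smooth embedding $x:\mathcal M\hookrightarrow\mathbb R^D$ with induced metric $g$. Define
$$X^a=\mathcal I(x^a),\qquad P^a=\hbar^{-1}[X^a,\,\cdot\,],\qquad L=P^aP^a=\hbar^{-2}\Box ,$$
as well as $[X^a,X^b]=i\Theta^{ab}$ and $\theta^{ab}=\{x^a,x^b\}$. The $P^a$ are hermitian. The classical counterpart of $L$ is
$$L_0=-\{x^a,\{x^a,\,\cdot\,\}\},\qquad \int \bar f\,L_0f\,\Omega=\int\gamma^{\mu\nu}\partial_\mu\bar f\,\partial_\nu f\,\Omega,\qquad \gamma^{\mu\nu}=\theta^{\mu\mu'}\theta^{\nu\nu'}g_{\mu'\nu'},\tag{2.1}$$
where $\theta^{\mu\nu}$ is the Poisson tensor. For $d\ge4$, $L_0$ is the operator $-e^\sigma\Delta_G$ of [1].

If $\Omega=\rho\,d^dy$ in local coordinates, the Riemannian measure of $\gamma$ is $dv=\rho^2|g|^{-1/2}d^dy$. With $V=\int dv$, the classical heat asymptotics [16] reads
$${\rm Tr}\,e^{-tL_0}=(4\pi t)^{-d/2}\,(V+o(1)),\qquad t\to0 .\tag{2.2}$$
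For fixed $f,f'$, the axioms give
$$\langle\mathcal I(f),\mathcal I(f')\rangle=\int\bar ff'\,\Omega+O(\hbar),\qquad L\,\mathcal I(f)=\mathcal I(L_0f)+O(\hbar).\tag{2.3}$$
We denote the eigenvalues of $L_0$ by $0=\lambda_0<\lambda_1\le\dots$, and those of $L$ by $\lambda_j(\hbar)$, in increasing order with multiplicity.

**Examples and cautions.** Two examples from [1] show what can be expected.

- On the fuzzy torus, with $\hbar=2\pi/N$, the eigenvalues of $L$ are $(N/\pi)^2\big(\sin^2\frac{\pi l}N+\sin^2\frac{\pi m}N\big)$, to be compared with $l^2+m^2$. For $j\approx cN^2$ with any small $c>0$, the ratio $\lambda_j(\hbar)/\lambda_j$ tends to a number below 1. Hence no general theorem can go beyond $j=o(N^2)$.
- For a stack of $r$ branes, $\mathcal I(f)\otimes1_r$ satisfies (Q1), (Q2) and the second relation in (2.3). Yet every eigenvalue is repeated $r^2$ times. Hence the semi-classical relation does not determine the spectrum, and the normalization in (Q3) must enter the proof.

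## 3. Differential operators on the matrix algebra

### 3.1 Bi-local symbols

As in [10, 11], we regard operators on $\mathcal A$ as quantized functions of two points $(p,q)\in\mathcal M\times\mathcal M$. Set
$${\rm Op}(f\otimes f')\,\phi=\mathcal I(f)\,\phi\,\mathcal I(f') .$$
Let $u_j$ be an orthonormal eigenbasis of $L_0$. A smooth function $F(p,q)$ has an expansion in the $u_i\otimes u_j$ with rapidly decreasing coefficients, while $|u_j|_m$ grows polynomially. Summing term by term, ${\rm Op}$ extends to $C^\infty(\mathcal M\times\mathcal M)$ and satisfies the analogs of (Q1) and (Q2). Since the map $\phi\mapsto A\phi B$ has trace ${\rm tr}A\,{\rm tr}B$, also
$$(2\pi\hbar)^d\,{\rm Tr}\,{\rm Op}(F)=\iint F\,\Omega_p\Omega_q+O(\hbar|F|_m).\tag{3.1}$$

Let $\mathcal T$ be the set of families of operators on $\mathcal A$ which have an asymptotic expansion $T\sim\sum_{j\ge0}\hbar^j{\rm Op}(F_j)$ in operator norm. We call $F_0$ the symbol of $T$. Then $\mathcal T$ is an algebra of uniformly bounded operators, and symbols multiply. An element with zero symbol lies in $\hbar\mathcal T$, so that $[\mathcal T,\mathcal T]\subset\hbar\mathcal T$. Moreover
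$$\hbar P^a={\rm Op}(\ell^a),\qquad \ell^a(p,q)=x^a(p)-x^a(q),$$
and therefore $[P^a,\mathcal T]\subset\mathcal T$.

A smooth $F$ which vanishes on the diagonal can be written as $F=F_a\ell^a$ with smooth $F_a$. If it vanishes to second order, then $F=F_{ab}\ell^a\ell^b$. Near the diagonal this is Taylor's formula, because $d$ of the $\ell^a$ serve as transversal coordinates. Elsewhere it holds because $|\ell|>0$, and a partition of unity combines the two. For $T\in\mathcal T$ with such a symbol we obtain, respectively,
$$\hbar^{-1}T\in{\rm Op}(F_a)P^a+\mathcal T,\qquad\qquad \hbar^{-1}T\in\hbar\,{\rm Op}(F_{ab})P^aP^b+\mathcal T.\tag{3.2}$$

In particular, consider
$$W^{ab}:=-i[P^a,P^b]=\hbar^{-2}[\Theta^{ab},\,\cdot\,].$$
Then $\hbar W^{ab}\in\mathcal T$ has symbol $\theta^{ab}(p)-\theta^{ab}(q)=c^{ab}_e\ell^e$. Hence
$$W^{ab}\in{\rm Op}(c^{ab}_e)P^e+\mathcal T,\qquad c^{ab}_e(p,p)\,\xi^e=\partial_\xi\theta^{ab}\quad\text{for }\xi\in T_p\mathcal M\subset\mathbb R^D.\tag{3.3}$$

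### 3.2 Uniform estimates

Write $P^\alpha=P^{a_1}\cdots P^{a_m}$ and $|\alpha|=m$. Let $\mathcal D^m$ consist of the finite sums of terms $TP^\alpha$ with $T\in\mathcal T$ and $|\alpha|\le m$, and set $\mathcal D^{-1}=0$. By (3.3) and $[P^a,\mathcal T]\subset\mathcal T$,
$$\mathcal D^m\mathcal D^l\subset\mathcal D^{m+l},\qquad[P^a,\mathcal D^m]\subset\mathcal D^m,\qquad[L,\mathcal D^m]\subset\mathcal D^{m+1}.$$
In a product containing $m$ factors $P$, these factors may be moved freely modulo $\mathcal D^{m-1}$.

Define $\|\phi\|_m^2=\sum_{|\alpha|\le m}\|P^\alpha\phi\|^2$. Then $\|A\phi\|_m\le C\|\phi\|_{m+l}$ for $A\in\mathcal D^l$. We claim that
$$C^{-1}\|\phi\|_m\le\|(1+L)^{m/2}\phi\|\le C\|\phi\|_m .\tag{3.4}$$
The argument is that of Nelson [17]. Any $R\in\mathcal D^{m+l}$ is a sum of terms $P^\alpha TP^{\alpha'}$ with $|\alpha|\le m$ and $|\alpha'|\le l$, so that $|\langle\phi,R\phi\rangle|\le C\|\phi\|_m\|\phi\|_l$. Taking $R=(1+L)^m$ gives the second inequality. Taking $R=\sum_{|\alpha|=m}(P^\alpha)^\dagger P^\alpha-L^m\in\mathcal D^{2m-1}$ gives
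$$\|\phi\|_m^2\le\langle\phi,L^m\phi\rangle+C\|\phi\|_m\|\phi\|_{m-1},$$
and the first inequality follows by induction on $m$.

Now set $E_t=e^{-tL}$ and $Z(t)={\rm Tr}\,E_t$. By (3.4),
$$\|E_t\phi\|_m\le C\|\phi\|_m,\qquad\|E_t\phi\|_m\le Ct^{-m/2}\|\phi\|\qquad(0<t\le1).\tag{3.5}$$

**Lemma 1.** *Let $A_i\in\mathcal D^{m_i}$ and $s_i\ge0$ for $i=1,\dots,r$. Put $m=\sum m_i$ and $t=\sum s_i$, and assume $0<t\le1$. Then*
$$|{\rm Tr}(A_1E_{s_1}\cdots A_rE_{s_r})|\le Ct^{-m/2}Z(t/2r),\tag{3.6}$$
$${\rm Tr}(A_1E_{s_1}\cdots A_rE_{s_r})={\rm Tr}(A_1\cdots A_rE_t)+O\big(t^{(1-m)/2}Z(t/2r)\big).\tag{3.7}$$

*Proof.* For (3.6) we may assume $s_r\ge t/r$, by cyclicity. By (3.5), the operator $A_1E_{s_1}\cdots A_rE_{s_r/2}$ has norm at most $Ct^{-m/2}$. The remaining factor $E_{s_r/2}$ has trace norm at most $Z(t/2r)$.

For (3.7), note that $\partial/\partial s_{i-1}-\partial/\partial s_i$ acts on the trace by replacing $A_i$ with $-[L,A_i]\in\mathcal D^{m_i+1}$. By (3.6) this derivative is $O(t^{-(m+1)/2}Z(t/2r))$. We reach $(0,\dots,0,t)$ by $r-1$ such shifts, each of length at most $t$. ∎

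## 4. The heat kernel beyond the scale of noncommutativity

Let $\Pi^{ab}(p)$ be the orthogonal projector of $\mathbb R^D$ onto $T_p\mathcal M$. We write $\langle\cdot\rangle_\xi$ for the average over the standard Gaussian vector $\xi\in T_p\mathcal M$, whose covariance is $\Pi^{ab}(p)$.

**Theorem 1.** *We have $Z(t)\le Ct^{-d/2}$ for $0<t\le1$. There is $\beta>0$ such that the following holds with $\eta(t)=(t+\hbar^2/t)^\beta$. For $T\in\mathcal T$ with symbol $F$, uniformly in $\hbar^2\le t\le1$,*
$${\rm Tr}(TE_t)=(4\pi t)^{-d/2}\Big(\int F(p,p)\,dv+O(\eta(t))\Big),\tag{4.1}$$
$${\rm Tr}(TP^aP^bP^cP^eE_t)=\frac{(4\pi t)^{-d/2}}{4t^2}\Big(\int F(p,p)\,\langle\xi^a\xi^b\xi^c\xi^e\rangle_\xi\,dv+O(\eta(t))\Big).\tag{4.2}$$

The scale of noncommutativity corresponds to $t\sim\hbar$, and classical behavior of the heat trace is usually expected for $t\gg\hbar$ [12, §3.4]. By (4.1), the leading term stays classical throughout $\hbar^2\ll t\ll1$. The proof has three steps.

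### 4.1 Equipartition

Put $\varepsilon(t)=\sqrt t+\hbar/\sqrt t$, and let a function of $p$ also stand for its image under ${\rm Op}$. Let $\alpha=(a_1,\dots,a_m)$ with $m\ge1$, and let $\alpha\setminus j$ be the same list without $a_j$. We claim that for $0<t\le1$,
$$2t\,{\rm Tr}(TP^cP^\alpha E_t)=\sum_{j=1}^m{\rm Tr}\big(T\,\Pi^{ca_j}P^{\alpha\setminus j}E_t\big)+O\big(\varepsilon(t)\,t^{(1-m)/2}Z(t/4)\big).\tag{4.3}$$

To see this, let $Y^b\in\mathcal T$ be left multiplication by $X^b$. Then $[Y^b,P^a]=i\vartheta^{ba}$, where $\vartheta^{ba}\in\mathcal T$ has symbol $\theta^{ba}(p)$. The antisymmetric matrix $\theta(p)$ has range $T_p\mathcal M$. It therefore has a smooth pseudo-inverse $\kappa(p)$, with $\kappa^{cb}\theta^{ba}=\Pi^{ca}$.

Put $A_b=T\kappa^{cb}P^\alpha$. The trace of the commutator $[Y^b,A_bE_t]$ vanishes. Duhamel's formula and (3.7) thus give
$$\begin{aligned}{\rm Tr}([Y^b,A_b]E_t)&=\int_0^t{\rm Tr}(A_bE_s[Y^b,L]E_{t-s})\,ds\\&=t\,{\rm Tr}(A_b[Y^b,L]E_t)+O\big(t^{1-m/2}Z(t/4)\big),\end{aligned}\tag{4.4}$$
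where we used $[Y^b,L]\in2i\vartheta^{ba}P^a+\mathcal T\subset\mathcal D^1$. On the left, $[Y^b,\mathcal T]\subset\hbar\mathcal T$ implies
$$[Y^b,A_b]\in i\sum_jT\,\Pi^{ca_j}P^{\alpha\setminus j}+\mathcal D^{m-2}+\hbar\mathcal D^m .$$
On the right, the operator $\hbar(\kappa^{cb}\vartheta^{ba}P^a-P^c)\in\mathcal T$ has symbol $\Pi^{ca}(p)\ell^a-\ell^c$. Up to sign this is the normal component of a chord of $\mathcal M$, which vanishes to second order on the diagonal. Hence by (3.2),
$$A_b[Y^b,L]\in2i\,TP^cP^\alpha+\mathcal D^m+\hbar\mathcal D^{m+2}.$$
Insert both expressions in (4.4) and estimate the remainders by (3.6). The terms in $\mathcal D^{m-2}$ and $t\mathcal D^m$ contribute $O(t^{1-m/2}Z(t/4))$. Those in $\hbar\mathcal D^m$ and $t\hbar\mathcal D^{m+2}$ contribute $O(\hbar t^{-m/2}Z(t/4))$. This proves (4.3).

### 4.2 Transport between scales

Define $z_T(t)=t^{d/2}\,{\rm Tr}(TE_t)$. Commutator identities were used by Harrell and Stubbe [18] to obtain differential inequalities for the classical analog of $z_1$. Here we take $\alpha=(c)$ in (4.3) and sum over $c$. Since $\Pi^{cc}=d$, this gives
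$$|t\,z_T'(t)|=t^{d/2}\,\Big|\tfrac d2{\rm Tr}(TE_t)-t\,{\rm Tr}(TLE_t)\Big|\le C\,\varepsilon(t)\,z_1(t/4).\tag{4.5}$$
The point is that $\varepsilon$ is integrable over all scales, uniformly in $\hbar$:
$$\int_{\hbar^2}^1\varepsilon(t)\,\frac{dt}t\le4 .$$
Let $S(t)=\sup_{0<s\le t}z_1(s)$. Counting all modes gives $S(\hbar^2)\le\hbar^dN^2\le C$. Then (4.5) yields
$$S(t)\le C+C\int_{\hbar^2}^t\varepsilon(s)S(s)\,\frac{ds}s ,$$
and Gronwall's inequality implies $S(1)\le C$. This is the first claim of Theorem 1. Inserting it back into (4.5),
$$|z_T(t)-z_T(t_0)|\le C\big(\sqrt t+\hbar/\sqrt{t_0}\big),\qquad\hbar^2\le t_0\le t\le1 .\tag{4.6}$$

### 4.3 The string regime

It remains to compute $z_T$ at one scale. We choose $t_0=s\hbar^2$, where $E_{t_0}=e^{-s\Box}$ and the usual Szegő-type calculus of Toeplitz operators applies (cf. [19]).

The operator $\Box\ge0$ belongs to $\mathcal T$ and has symbol $|\ell|^2$. Since $|e^{-u|\ell|^2}|_m\le C(1+u)^m$, the product rule (Q2) for ${\rm Op}$ gives
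$$\frac d{du}\Big(e^{-(s-u)\Box}\,{\rm Op}(e^{-u|\ell|^2})\Big)=O\big(\hbar(1+u)^m\big),\qquad0\le u\le s,$$
for some $m$. Integrating over $u$,
$$e^{-s\Box}={\rm Op}(e^{-s|\ell|^2})+O\big(\hbar(1+s)^{m+1}\big).\tag{4.7}$$
Together with (3.1), this shows that for some $k\ge1$ and all $s\ge1$,
$$z_T(s\hbar^2)=\frac{s^{d/2}}{(2\pi)^d}\iint Fe^{-s|\ell|^2}\,\Omega_p\Omega_q+O(\hbar s^k).$$
By Laplace's method, the integral over $q$ is $(\pi/s)^{d/2}\big(F(p,p)\,\rho|g|^{-1/2}+O(s^{-1/2})\big)$. Therefore
$$z_T(s\hbar^2)=(4\pi)^{-d/2}\int F(p,p)\,dv+O(s^{-1/2}+\hbar s^k).\tag{4.8}$$

Given $t\in[\hbar^2,1]$, choose $s=\min(t/\hbar^2,\ \hbar^{-1/2k})$ and combine (4.6) with (4.8). The total error is $O(\sqrt t+\hbar/\sqrt t+\hbar^{1/4k})$. Since $\hbar\le t+\hbar^2/t\le2$, it is $O(\eta(t))$ with $\beta=1/4k$. This proves (4.1).

Finally, apply (4.3) with $m=3$ and then with $m=1$. This replaces $P^aP^bP^cP^e$ by
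$$(2t)^{-2}\big(\Pi^{ab}\Pi^{ce}+\Pi^{ac}\Pi^{be}+\Pi^{ae}\Pi^{bc}\big),$$
with an error $O(\varepsilon(t)\,t^{-2-d/2})$ in the trace. Now (4.2) follows from (4.1) and Wick's formula. ∎

## 5. Spectral matrix geometry

To include vectors and spinors, let $\Sigma_{ab}$ be fixed hermitian $r\times r$ matrices, and define
$$H=L+\Sigma_{ab}W^{ab}\ \text{ on }\mathcal A\otimes\mathbb C^r,\qquad H_0=L_0+i\Sigma_{ab}\{\theta^{ab},\,\cdot\,\}\ \text{ on }L^2(\mathcal M,\Omega)\otimes\mathbb C^r .$$
The operator $H_0$ is elliptic, self-adjoint and bounded below. The scalar case is $r=1$, $\Sigma=0$.

**Theorem 2.**

*(a) For each $j$, the $j$-th eigenvalues of $H$ and $H_0$ differ by $O(\hbar)$. In particular $\lambda_j(\hbar)=\lambda_j+O(\hbar)$. If $\Lambda^2\notin{\rm spec}\,H_0$, every unit vector in the spectral subspace of $H$ below $\Lambda^2$ is within $O(\hbar)$ of some $\mathcal I(w)$, where $w$ lies in the corresponding subspace of $H_0$.*

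*(b) For any $J(\hbar)=o(N^2)$,*
$$\max_{1\le j\le J(\hbar)}\Big|\frac{\lambda_j(\hbar)}{\lambda_j}-1\Big|\longrightarrow0\qquad(\hbar\to0).\tag{5.1}$$

By the torus example of section 2, the range in (b) is optimal.

### 5.1 Absence of spurious modes

A spurious mode could be multiplied by functions, and would thus generate a whole tower of spurious modes. The coefficient in (4.1) leaves no room for such a tower.

**Lemma 2.** *Suppose that $\|\phi\|=1$ and $\langle\phi,L\phi\rangle\le\Lambda^2$ for matrices $\phi=\phi_\hbar$, along a sequence $\hbar\to0$. Then $\langle\mathcal I(f),\phi\rangle$ cannot tend to zero for every $f\in C^\infty(\mathcal M)$.*

*Proof.* Assume that it does. By (Q1) and a diagonal argument, we may pass to a subsequence on which
$$\nu(f)=\lim\langle\phi,\mathcal I(f)\phi\rangle,\qquad\nu'(f)=\lim\langle P^a\phi,\mathcal I(f)P^a\phi\rangle$$
exist for all smooth $f$. These functionals are positive, because $\mathcal I(f)=\mathcal I(\sqrt f)^2+O(\hbar)$ for $f>0$. Thus $\nu$ is a probability measure, and $\nu'$ is a measure of mass at most $\Lambda^2$.

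*The measure $\nu$ is absolutely continuous.* The Leibniz rule gives
$$P^a(\mathcal I(f)\phi)=i\,\mathcal I(\{x^a,f\})\,\phi+\mathcal I(f)P^a\phi+O(\hbar).\tag{5.2}$$
Take the inner product with $\phi$ and use $\|\mathcal I(f)\phi\|^2\to\nu(|f|^2)$. This yields
$$|\nu(\{x^a,f\})|\le2\Lambda\sup|f| .$$
The vector fields $\{x^a,\cdot\}$ span $T\mathcal M$. Hence in any chart the first derivatives of $\nu$ are measures. Mollifying and using the Sobolev embedding $W^{1,1}\subset L^{d/(d-1)}$, we see that $\nu$ has a density in $L^{d/(d-1)}$.

*Construction of the tower.* For small $\delta>0$, choose a maximal $\delta$-separated set $\{p_i\}$ for the metric $\gamma$. Each ball $U_i=B(p_i,2\delta)$ meets at most $C_1$ of these balls, with $C_1$ independent of $\delta$. Choose smooth $0\le f_i\le1$ supported in $U_i$, with $f_i=1$ on $B(p_i,\delta)$ and $|df_i|_\gamma\le2/\delta$. By (5.2),
$$\limsup_{\hbar\to0}\langle\mathcal I(f_i)\phi,\,L(\mathcal I(f_i)\phi)\rangle\le e_i:=2\nu(|df_i|_\gamma^2)+2\nu'(f_i^2).$$
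Moreover $\sum_i\nu(f_i^2)\ge1$ and $\sum_ie_i\le C_2\delta^{-2}$, with $C_2$ independent of $\delta$.

Call $i$ good if $e_i<2C_2\delta^{-2}\nu(f_i^2)$. The other indices contribute at most $\frac12$ to $\sum_i\nu(f_i^2)$. The union of the good balls therefore has $\nu$-measure at least $1/(2C_1)$. By absolute continuity, its volume is bounded below independently of $\delta$. Using the bounded overlap again, we can select at least $c\,\delta^{-d}$ pairwise disjoint good balls, with $c>0$ independent of $\delta$.

*Counting.* Fix $\delta$ and $J$. Consider the vectors $\mathcal I(f_i)\phi$ for the selected balls, and $\mathcal I(u_j)$ for $j\le J$, all normalized to length one. Their Gram matrix tends to the identity. This follows from the disjoint supports, from (2.3), and from
$$\langle\mathcal I(u_j),\mathcal I(f_i)\phi\rangle=\langle\mathcal I(f_iu_j),\phi\rangle+O(\hbar)\to0 .$$
Summing over these vectors $\psi$ and using Jensen's inequality,
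$$(1+o(1))\,Z(t)\ge\sum_\psi\langle\psi,E_t\psi\rangle\ge\sum_\psi e^{-t\langle\psi,L\psi\rangle}.$$
Take $t=\delta^2$, and let first $\hbar\to0$ and then $J\to\infty$. With (4.1) we obtain
$$(4\pi t)^{-d/2}(V+Ct^\beta)\ \ge\ {\rm Tr}\,e^{-tL_0}+c\,e^{-2C_2}\,t^{-d/2}.$$
For small $t$ this contradicts (2.2). ∎

### 5.2 Convergence of the spectrum

We first prove Theorem 2(a). Since $W^{ab}\in\mathcal D^1$, there is a constant $C_0$ with
$$H\ge\tfrac12L-C_0 .\tag{5.3}$$
Let $w_j$ be an orthonormal eigenbasis of $H_0$, with eigenvalues $h_j$. By (Q2),
$$(H-h_j)\,\mathcal I(w_j)=O(\hbar),\tag{5.4}$$
and the $\mathcal I(w_j)$ are orthonormal up to $O(\hbar)$. Hence an eigenvalue of $H_0$ of multiplicity $m$ has at least $m$ eigenvalues of $H$ within distance $O(\hbar)$.

Let $\Lambda^2\notin{\rm spec}\,H_0$, and let $\mathcal V$ be the spectral subspace of $H$ for $(-\infty,\Lambda^2]$. It suffices to show that $\dim\mathcal V\le\#\{j:h_j<\Lambda^2\}$ for small $\hbar$. The eigenvalues just found then exhaust the spectrum in this range. The claim on eigenvectors also follows, because by (5.4) the $\mathcal I(w_j)$ with $h_j<\Lambda^2$ lie within $O(\hbar)$ of $\mathcal V$.

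Suppose that the bound on $\dim\mathcal V$ fails along a sequence. Then there are unit vectors $\phi\in\mathcal V$ orthogonal to all $\mathcal I(w_j)$ with $h_j<\Lambda^2$. If $h_j>\Lambda^2$, then (5.4) shows that the projection of $\mathcal I(w_j)$ onto $\mathcal V$ is $O(\hbar)$. Thus $\langle\mathcal I(w_j),\phi\rangle\to0$ for every $j$.

Eigenfunction expansions of smooth functions converge in $C^\infty$, so (Q1) gives $\langle\mathcal I(w),\phi\rangle\to0$ for all smooth $w$. Also $\langle\phi,L\phi\rangle$ is bounded, by (5.3). On a subsequence, one of the $r$ components of $\phi$ has norm at least $r^{-1/2}$. After normalization it contradicts Lemma 2. This proves (a).

For (b), it is enough in view of (a) to consider sequences $j=j(\hbar)\to\infty$ with $j=o(N^2)$. Put $\tau=j^{-2/d}$. Then $\tau\to0$, and $\hbar^2/\tau\to0$ because $N^2=O(\hbar^{-d})$. By (4.1),
$$\tau^{d/2}Z(u\tau)\to V(4\pi u)^{-d/2}\qquad\text{for every }u>0 .$$
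The left side is the Laplace transform of the positive measure $j^{-1}\sum_i\delta_{\tau\lambda_i(\hbar)}$. Pointwise convergence of Laplace transforms implies convergence of the distribution functions at the continuity points of the limit [20, XIII.1]. Hence
$$j^{-1}\,\#\{i:\tau\lambda_i(\hbar)\le y\}\to b\,y^{n}\quad(y>0),\qquad b=\frac V{(4\pi)^n\,n!}.$$
It follows that $\tau\lambda_j(\hbar)\to b^{-1/n}$. The same argument applied to (2.2) gives $\tau\lambda_j\to b^{-1/n}$, and (5.1) follows. ∎

We also record a bound which holds for all eigenvalues. Taking $t=(1+\lambda_j(\hbar))^{-1}$ in $(j+1)e^{-t\lambda_j(\hbar)}\le Z(t)\le Ct^{-d/2}$ gives
$$1+\lambda_j(\hbar)\ge c\,(j+1)^{2/d},\qquad0\le j<N^2.\tag{5.5}$$

**Deformations.** The numbers $\sqrt{\lambda_j(\hbar)}$ are the singular values of the map $\phi\mapsto(P^a\phi)_a$. Under $X^a\to X^a+A^a$, they therefore move by at most $2\hbar^{-1}(\sum_a\|A^a\|_{\rm op}^2)^{1/2}$. Since $\lambda_1>0$, (5.1) survives arbitrary hermitian deformations of norm $o(\hbar)$, even if they have no classical interpretation.

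## 6. Realization of arbitrary metrics

The construction sketched in [1] requires a closed (anti-)self-dual 2-form without zeros. It achieves $D=10$ only locally, and in general it leaves a non-constant factor $e^\sigma$ in front of the Laplacian. On closed symplectic manifolds, all three restrictions can be removed.

**Theorem 3.** *Let $\mathcal M$ be a closed connected manifold of dimension $d$ which admits a symplectic form. Let $G$ be any Riemannian metric on $\mathcal M$, and let $\lambda_j$ be the eigenvalues of $-\Delta_G$. There are a quantization and a smooth embedding with $L_0=-\Delta_G$, so that Theorem 2 applies. Moreover, for any prescribed $J(\hbar)=o(N^2)$, (5.1) can be achieved with $D=2d$, using smooth embeddings which depend on $\hbar$.*

The proof combines Theorem 2 with classical results, as follows.

1. Non-degeneracy is an open condition, and rational cohomology classes are dense. After a small perturbation and a rescaling, $[\omega]/2\pi$ is therefore integral.

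2. By Moser's theorem [21], two volume forms with the same integral on a closed connected oriented manifold are related by a diffeomorphism. Pulling back $\omega$, we may assume that $\Omega$ is a constant multiple of the volume form of $G$. Choose a Berezin-Toeplitz quantization of this $\omega$.

3. Define a Riemannian metric $g$ by $\theta^{\mu\mu'}\theta^{\nu\nu'}g_{\mu'\nu'}=G^{\mu\nu}$. By Nash's theorem [22], $(\mathcal M,g)$ has a smooth isometric embedding in some $\mathbb R^D$. Then $\gamma=G$, and (2.1) together with step 2 gives $L_0=-\Delta_G$.

4. By Whitney's theorem [23], $\mathcal M$ embeds in $\mathbb R^{2d}$. After shrinking, this embedding is strictly short for $g$. A strictly short embedding of a closed manifold in codimension at least two can be uniformly approximated by isometric $C^1$ embeddings [24]. Smoothing one of these gives smooth embeddings $x_{(m)}$ in $\mathbb R^{2d}$ whose induced metrics converge uniformly to $g$.

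5. The measure $\Omega$ does not depend on $m$. By (2.1) and the min-max principle, the classical eigenvalues for $x_{(m)}$ therefore satisfy $\sup_{j\ge1}|\lambda_j^{(m)}/\lambda_j-1|\to0$. Choose $\hbar_m\downarrow0$ such that the left side of (5.1), for $x_{(m)}$ and $\lambda_j^{(m)}$, is below $1/m$ whenever $\hbar\le\hbar_m$. Then take $X^a=\mathcal I(x^a_{(m)})$ for $\hbar_{m+1}<\hbar\le\hbar_m$. ∎

For $d=4$, this uses eight of the ten matrices of the IKKT model.

## 7. One-loop action of the IKKT model

### 7.1 Large $N$ asymptotics

We return to a fixed smooth embedding, with $D=10$. Let $H_Y$ and $H_\psi$ be the operators $H$ of section 5 for the vector and the 16-dimensional chiral spinor representation of $\mathfrak{so}(10)$,
$$(\Sigma^Y_{ab})_{ce}=i(\delta_{ac}\delta_{be}-\delta_{bc}\delta_{ae}),\qquad\Sigma^\psi_{ab}=\tfrac i4[\gamma_a,\gamma_b],$$
where the $\gamma_a$ are Dirac matrices. The one-loop action [1, 2, 25] is
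$$\Gamma=\tfrac12\Big({\rm Tr}\log(H_Y+\mu^2)-\tfrac12{\rm Tr}\log(H_\psi+\mu^2)-2\,{\rm Tr}\log(L+\mu^2)\Big).\tag{7.1}$$
As in [1], the phase of the fermionic determinant is omitted. The rescaling of $\Box$ by $\hbar^{-2}$ has no effect, since $10-8-2=0$.

We have inserted an IR regulator $\mu$, because there are zero modes and possibly negative modes. It is fixed independently of $\hbar$, with $\mu^2\ge C_0+1$ and $C_0\ge0$ as in (5.3) for both representations. Then
$$\Gamma=-\frac12\int_0^\infty e^{-\mu^2t}K(t)\,\frac{dt}t,\qquad K(t)={\rm Tr}\,e^{-tH_Y}-\tfrac12{\rm Tr}\,e^{-tH_\psi}-2\,{\rm Tr}\,e^{-tL}.\tag{7.2}$$
Let $K_0(t)$ be the same combination for the classical operators $H_0$ and $L_0$. For a real antisymmetric matrix $\Phi$, put
$$Q(\Phi)={\rm tr}\,\Phi^4-\tfrac14({\rm tr}\,\Phi^2)^2,$$
and define
$$K_{\rm str}(s)=\frac{s^4}{(2\pi)^d}\iint Q\big(\theta(p)-\theta(q)\big)\,e^{-s|\ell|^2}\,\Omega_p\Omega_q .$$

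**Theorem 4.** *For $d=4$, as $\hbar\to0$,*
$$\Gamma=-\mathfrak a\,\log\frac1\hbar+\Gamma_{\rm cl}+\Gamma_{\rm str}+o(1),\qquad\mathfrak a=\frac1{64\pi^2}\int\big\langle Q(\partial_\xi\theta)\big\rangle_\xi\,dv ,\tag{7.3}$$
*where the following integrals converge:*
$$\Gamma_{\rm cl}=-\frac12\int_0^\infty\big(e^{-\mu^2t}K_0(t)-\mathfrak a\,1_{t\le1}\big)\frac{dt}t,\qquad\Gamma_{\rm str}=-\frac12\int_0^\infty\big(K_{\rm str}(s)-\mathfrak a\,1_{s\ge1}\big)\frac{ds}s .$$
*For $d=2$, $\Gamma$ converges to $-\frac12\int_0^\infty e^{-\mu^2t}K_0(t)\,dt/t$. For $d=6,8$,*
$$\hbar^{d-4}\,\Gamma\longrightarrow-\frac3{(2\pi)^d}\iint\frac{Q(\theta(p)-\theta(q))}{|x(p)-x(q)|^8}\,\Omega_p\Omega_q .\tag{7.4}$$

The kernel in (7.4) is the known IIB supergravity interaction [2, 11], and a local higher-derivative action on 4-dimensional branes was obtained semi-classically in [12]. What is new is the control of the full determinant at all scales. This fixes the coefficient of the logarithm and the constant term in (7.3).

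### 7.2 Derivation

**Supersymmetric cancellations.** We recall the standard algebra [2, 25]. Let ${\rm str}$ be the sum of the traces over the vector, spinor and trivial representations, with weights $1,-\frac12,-2$.

If $\Phi$ has eigenvalues $\pm if_1,\dots,\pm if_5$, then $\Sigma^Y_{ab}\Phi^{ab}$ has eigenvalues $\pm2f_j$. The eigenvalues of $\Sigma^\psi_{ab}\Phi^{ab}$ are $\pm f_1\pm\dots\pm f_5$, with the product of the signs fixed. Any four of these signs are independent, which gives
$${\rm str}\,(\Sigma_{ab}\Phi^{ab})^r=0\quad(r\le3),\qquad{\rm str}\,(\Sigma_{ab}\Phi^{ab})^4=48\sum_jf_j^4-24\Big(\sum_jf_j^2\Big)^2=24\,Q(\Phi).\tag{7.5}$$
The generators obey the same commutation relations in all three representations. Hence if ${\rm str}$ vanishes on all products of $r-1$ generators, it is symmetric on products of $r$. By polarization and induction, it vanishes on all products of at most three.

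**Expansion of the heat kernel.** Write $\Sigma W=\Sigma_{ab}W^{ab}$ and ${\rm STr}={\rm str}\otimes{\rm Tr}$. The Dyson series is $K=\sum_rK^{(r)}$, with
$$K^{(r)}(t)=(-1)^r\int_{s_0+\dots+s_r=t}{\rm STr}\big(E_{s_0}\,\Sigma W\,E_{s_1}\cdots\Sigma W\,E_{s_r}\big)\,ds_1\cdots ds_r .$$
The terms with $r\le3$ vanish.

Let $t\le1$. By (3.5), $\|\Sigma W\,E_{s/2}\|\le Cs^{-1/2}$. The Schatten norm of $E_{s/2}$ with exponent $t/s$ is $Z(t/2)^{s/t}$. Hölder's inequality therefore bounds the integrand by $C^{r+1}Z(t/2)\prod_{i\ge1}s_i^{-1/2}$, and
$$|K^{(r)}(t)|\le\frac{C^{r+1}(\pi t)^{r/2}}{(r/2)!}\,Z(t/2).$$
Using Theorem 1 and $Z\le N^2$, we obtain for $t\le1$
$$|K(t)|\le Ct^2\min(t^{-d/2},\hbar^{-d}),\qquad K(t)=K^{(4)}(t)+O\big(t^{(5-d)/2}\big).\tag{7.6}$$
For $t\ge1$, (5.3) gives
$$e^{-\mu^2t}|K(t)|\le Ce^{-t}Z(1/2)\le C'e^{-t}.\tag{7.7}$$

**The three regimes.** First let $t>0$ be fixed. Each eigenvalue of $H_Y$, $H_\psi$ and $L$ converges, by Theorem 2(a). By (5.3) and (5.5), the $j$-th one is at least $cj^{2/d}-C$. Dominated convergence gives
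$$K(t)\to K_0(t).\tag{7.8}$$

Next let $t=s\hbar^2$ with $s$ fixed. Then $tW^{ab}=s\hbar\cdot\hbar W^{ab}$, and $\hbar W^{ab}\in\mathcal T$ has symbol $\theta^{ab}(p)-\theta^{ab}(q)$. Apply (4.7) to each heat factor in $K^{(4)}$, and use (3.1) and (7.5). The simplex has volume $t^4/24$, and the remainder in (7.6) is $O(\hbar^{5-d})$. Hence
$$\hbar^{d-4}K(s\hbar^2)\to K_{\rm str}(s).\tag{7.9}$$

Finally let $d=4$ and $\hbar^2\le t\le1$. By cyclicity, (3.7) and (7.6),
$$K(t)=\frac{t^4}{24}\,{\rm STr}\big((\Sigma W)^4E_t\big)+O(\sqrt t).$$
By (3.3) we may replace each $W^{ab}$ by ${\rm Op}(c^{ab}_e)P^e$ and move the $P^e$ to the right. The error lies in $\mathcal D^3$ and contributes $O(\sqrt t)$, by (3.6). Then (4.2), (3.3) and (7.5) give
$$K(t)=\mathfrak a+O\big((t+\hbar^2/t)^\beta\big).\tag{7.10}$$

**Integration over scales.** For $d=2$ we have $|K(t)|\le Ct$ on $(0,1]$. The claim follows from (7.7) and (7.8) by dominated convergence.

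For $d=4$, write
$$-2\Gamma=\mathfrak a\log\hbar^{-2}+\int_0^\infty\big(e^{-\mu^2t}K(t)-\mathfrak a\,1_{\hbar^2\le t\le1}\big)\frac{dt}t ,$$
and split the integral at $t=\hbar$.

- For $\hbar\le t\le1$, the bracket is $O(t^\beta)$ by (7.10). With (7.7) and (7.8), the part $t\ge\hbar$ converges to $-2\Gamma_{\rm cl}$.
- For $t\le\hbar$, we may replace $e^{-\mu^2t}$ by 1 at a cost $O(\hbar)$, since $K$ is bounded. Put $t=s\hbar^2$. The bracket is $O(s^2)$ for $s\le1$ by (7.6), and $O(s^{-\beta})$ for $1\le s\le1/\hbar$ by (7.10). With (7.9), this part converges to $-2\Gamma_{\rm str}$.

This proves (7.3), including the convergence of the integrals.

For $d=6,8$, the region $t\ge1$ contributes $O(\hbar^{d-4})$ to $\hbar^{d-4}\Gamma$. For $t=s\hbar^2\le1$, (7.6) gives $\hbar^{d-4}|K|\le C\min(s^2,s^{2-d/2})$, which is integrable against $ds/s$. Hence $\hbar^{d-4}\Gamma\to-\frac12\int_0^\infty K_{\rm str}(s)\,ds/s$. Since $|Q(\theta(p)-\theta(q))|\le C|\ell|^4$ and $d>4$, Fubini's theorem applies. Then $\int_0^\infty s^3e^{-s|\ell|^2}ds=6|\ell|^{-8}$ gives (7.4). ∎

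### 7.3 Examples and lessons

- For a product of unit spheres $S^2\times S^2\subset\mathbb R^6$, with $\theta^{ab}=\varepsilon^{abc}x^c$ on each factor, we have $Q(\partial_\xi\theta)=(|\xi_1|^2-|\xi_2|^2)^2$. Its Gaussian average is 8, and $V=16\pi^2$. Thus $\mathfrak a=2$ and $\Gamma=-\log N+O(1)$. In particular, the one-loop action on a compact 4-dimensional brane need not stay bounded.

- For $\mathbb CP^2\subset\mathfrak{su}(3)\cong\mathbb R^8$, the matrix $\theta(p)-\theta(q)$ is the adjoint action of an element of $\mathfrak{su}(3)$. Its nonzero eigenvalues are among $\pm if_1,\pm if_2,\pm i(f_1+f_2)$, so $Q$ vanishes identically. Hence $\mathfrak a=\Gamma_{\rm str}=0$. The logarithm allowed by power counting [14] is absent, and $\Gamma$ converges to its commutative value.

- By (7.10), half of the logarithm comes from the semi-classical modes $t>\hbar$, and half from the string modes $t<\hbar$. The approximate string propagator of [11, eq. (2.36)] replaces $|\ell|^2$ by $|\ell|^2+c\hbar$. Used in the integral (7.4) with $d=4$, it cuts off the chords at $|\ell|\sim\sqrt\hbar$ and gives $-\frac12\mathfrak a\log\frac1\hbar$. Both regimes are needed to obtain the correct coefficient.

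## 8. Further aspects and outlook

The logarithm in (7.3) is compatible with the UV finiteness on $\mathbb R^4_\theta$ found in [1]. In units where the scale of noncommutativity is fixed, $N$ is the volume of the brane, and the one-loop action per quantum cell tends to zero. Theorem 4 shows that this holds on every closed brane with $d\le4$, although each determinant in (7.1) involves a number of modes of order $N^2$.

The results have several limitations. We assumed Euclidean signature and a closed symplectic brane, which excludes $S^4$ as the brane itself. The backgrounds are off-shell, since $\Box X^a=0$ forces finite hermitian matrices to commute. In the $D=2d$ part of Theorem 3 the embeddings converge only in $C^1$, so Theorem 4 does not apply to that sequence. Theorem 1 controls only the leading heat coefficient, and we have not optimized $\beta$.

It would be interesting to extend the identity (4.3) to the next order, and to products with fuzzy extra dimensions, where the induced Einstein-Hilbert term of [12] arises. Higher loops remain open.
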